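\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\VK}{\mathcal{V}(\mathcal{K})}
\newcommand{\VI}{\mathcal{V}_\infty(\mathcal{K})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title{On the algebra of functions of bounded convex variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The functions on $[0,1]^d$ of bounded variation with respect to convex sets form a commutative Banach algebra. Aistleitner, Pausinger, Svane and Tichy asked whether an element that is bounded away from zero must be invertible, and what the maximal ideals are. We show that the answer to the first question is yes for $d\le 2$ and no for $d\ge4$. More precisely, a function operates on the algebra by composition in dimension two if and only if it has a locally Lipschitz derivative, and in dimension four or more if and only if it is entire. We also determine the maximal ideals in the plane. Invertibility in dimension three remains open.
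\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

In numerical integration, an integrand is often built from simpler ones by sums, products, quotients and compositions. One would like to know which of these operations preserve the class of functions for which an error bound is available. A bound of this kind is the Koksma--Hlawka inequality of Pausinger and Svane \cite{PS},
\[
\left|\frac1N\sum_{j=1}^N f(x_j)-\int_{[0,1]^d}f(x)\,dx\right|\le D_{\mathcal D}(x_1,\dots,x_N)\,V_{\mathcal D}(f).
\]
Here $D_{\mathcal D}$ is the discrepancy with respect to a family $\mathcal D$ of test sets, and $V_{\mathcal D}$ is the $\mathcal D$-variation, a notion inspired by work of Harman \cite{Har}. Two families are of particular interest: the boxes anchored at the origin, and the family $\K$ of convex sets, which gives the isotropic discrepancy.

Aistleitner, Pausinger, Svane and Tichy \cite{APST} proved that the first family yields exactly the Hardy--Krause variation. The resulting space is well understood. It is a Banach algebra \cite{BT}, and Bl\"umlinger \cite{Blu} showed that it contains $1/f$ whenever it contains $f$ and $\inf|f|>0$. He used this to find all its maximal ideals.

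It is also proved in \cite{APST} that the space $\mathcal V(\mathcal D)$ of functions of bounded $\mathcal D$-variation is a commutative Banach algebra whenever $\mathcal D$ is closed under intersections. For $\VK$, two questions are left open in \cite[Section 5.2]{APST}. Does the statement about $1/f$ still hold? Are the maximal ideals given by limits along half-lines? The first statement is known for the generalised Harman variation \cite[Corollary 3.17]{PS}, but we know of no earlier result on it for $\VK$ when $d\ge2$.

We study the more general problem of finding all functions $\varphi$ which \emph{operate} on $\VK$, that is, for which $\varphi\circ f$ belongs to $\VK$ together with $f$. For the classical variation on an interval these are the locally Lipschitz functions, by a theorem of Josephy \cite{Jos}. In Section \ref{sec3} we prove that for $d=2$ they are the functions with a locally Lipschitz derivative. So the first question has an affirmative answer in the plane. The proof shows that every Boolean combination of $n$ planar convex sets is an algebraic sum of $O(n^2)$ convex sets, which is best possible.

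In Section \ref{sec4} we prove that for $d\ge4$ only the entire functions operate. Hence the answer to the first question is negative, and no composition is allowed beyond those available in every Banach algebra. In Section \ref{sec5} we determine the maximal ideals for $d\le2$, and show that half-lines fail to describe them for every $d\ge2$. The first question is not settled for $d=3$, where we only obtain a necessary condition for a function to operate.

\section{Convex variation and limits along flags}\label{sec2}

This section fixes the notation and introduces the functionals on which all our lower bounds rest.

\subsection{$\K$-variation}

Let $\K$ be the family of all convex subsets of $[0,1]^d$. They need not be closed, and they are Lebesgue measurable. All functions are real-valued. A function is \emph{simple} if it has the form $c+\sum_{i=1}^n\gamma_i\one_{K_i}$ with $K_i\in\K$, and $\VI$ is the space of uniform limits of simple functions. For the family $\K$, the definition in \cite{PS,APST} reads as follows.

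\begin{defi}
For a simple function $f$, let $V_{\mathcal S}(f)$ be the infimum of $\sum_i|\gamma_i|$ over all such representations. For $f\in\VI$, let
\[
V(f)=\inf\Big\{\liminf_k V_{\mathcal S}(f_k)\ \Big|\ f_k\text{ simple},\ \|f-f_k\|_\infty\to0\Big\}.
\]
We put $\VK=\{f\in\VI\mid V(f)<\infty\}$.
\end{defi}

\begin{prop}\label{basic}
(i) $V$ is a seminorm on $\VK$. If $f_k\in\VI$ and $f_k\to f$ uniformly, then $f\in\VI$ and $V(f)\le\liminf_k V(f_k)$.\\
(ii) With the norm $\|f\|_\infty+3V(f)$, the space $\VK$ is a commutative Banach algebra.\\
(iii) Let $\Lambda$ be a linear functional on $\VI$, continuous in the supremum norm. If $\Lambda(1)=0$ and $|\Lambda(\one_K)|\le\theta$ for all $K\in\K$, then $|\Lambda(f)|\le\theta V(f)$ for all $f\in\VK$.
\end{prop}

\begin{proof}
For (i) see \cite[Propositions 3.5 and 3.6]{PS}, and for (ii) see \cite[Section 5.1]{APST}. Part (iii) is clear for simple functions with $V_{\mathcal S}$ in place of $V$, and follows by passing to the limit.
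\end{proof}

\begin{defi}
Let $I\subseteq\R$ be an open interval. A function $\varphi:I\to\R$ \emph{operates in dimension $d$} if $\varphi\circ f\in\VK$ for every $f\in\VK$ whose values lie in a compact subset of $I$.
\end{defi}

Adding a dummy variable and restricting to a facet of the cube do not increase $V$. Hence a function which operates in dimension $d$ also operates in all lower dimensions. We write $\Delta_h\varphi(s)=\varphi(s+h)-\varphi(s)$, and $\Delta_h^n$ for the $n$-th iterate of $\Delta_h$.

\subsection{Limits along flags}

For a point $x$ and an ordered basis $E=(e_1,\dots,e_d)$ of $\R^d$, put
\[
\omega_{x,E}(f)=\lim_{t_1\downarrow0}\cdots\lim_{t_d\downarrow0}f(x+t_1e_1+\dots+t_de_d),
\]
where the limit in $t_d$ is taken first. Functions on the cube are extended by zero. For a convex set $K\subseteq\R^d$ and a vector $e$, let
\[
K^e=\{y\mid y+te\in K\text{ for all sufficiently small }t>0\}.
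\]
This is a convex subset of the closure $\overline K$.

\begin{lem}\label{flag}
The limit $\omega_{x,E}(f)$ exists for all $f\in\VI$. It is linear and multiplicative in $f$, and $|\omega_{x,E}(f)|\le\|f\|_\infty$. For convex $K$ we have $\omega_{x,E}(\one_K)=\omega_{x,E}(\one_{\overline K})\in\{0,1\}$, and the value is $0$ if $K$ has empty interior.
\end{lem}

\begin{proof}
A line meets $K$ in an interval, so $\one_K(y+te)\to\one_{K^e}(y)$ as $t\downarrow0$. By iteration, the limit exists for indicators of convex sets and equals $0$ or $1$. Existence passes to linear combinations and uniform limits, and the stated properties of $\omega_{x,E}$ are then clear.

Suppose that $\omega_{x,E}(\one_{\overline K})=1$. Put $L_d=\overline K$ and $L_{k-1}=(L_k)^{e_k}$. Then $x\in L_0$, and we can choose $t_1,\dots,t_d>0$ successively such that $x+\sum_{i\le k}t_ie_i\in L_k\subseteq\overline K$ for $0\le k\le d$. These $d+1$ points span a simplex with interior
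\[
\Big\{x+\sum_i s_it_ie_i\ \Big|\ 1>s_1>\dots>s_d>0\Big\}.
\]
This set lies in the interior of $\overline K$, hence in $K$. Therefore $K$ has interior points and $\omega_{x,E}(\one_K)=1$.
\end{proof}

\section{Functions operating in the plane}\label{sec3}

In this section we characterise the functions which operate in dimension two.

\begin{thm}\label{plane}
Let $d=2$. A function $\varphi:I\to\R$ operates if and only if it is differentiable and $\varphi'$ is locally Lipschitz. If $f\in\VK$ takes its values in a compact interval $J\subset I$ on which $|\varphi'|\le L_1$ and $\varphi'$ is $L_2$-Lipschitz, then
\begin{equation}\label{bound}
V(\varphi\circ f)\le15\big(L_1V(f)+L_2V(f)^2\big).
\end{equation}
\end{thm}

Let $\varphi(s)=1/s$ for $|s|\ge\delta$ and $\varphi(s)=2s/\delta^2-s^3/\delta^4$ for $|s|\le\delta$. Then $L_1=2/\delta^2$ and $L_2=6/\delta^3$ are admissible. Since the case $d=1$ follows by adding a dummy variable, we obtain:

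\begin{cor}\label{wiener}
Let $d\le2$. If $f\in\VK$ and $|f|\ge\delta>0$, then $1/f\in\VK$ and
\[
V(1/f)\le30\,\delta^{-2}V(f)+90\,\delta^{-3}V(f)^2.
\]
\end{cor}

The necessity in Theorem \ref{plane} is a special case of a statement valid in every dimension.

\begin{prop}\label{necessary}
If $\varphi$ operates in dimension $d$, then $\varphi\in C^{d-1}(I)$ and $\varphi^{(d-1)}$ is locally Lipschitz.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_d$ be the standard basis, and consider the mixed jump
\[
\mu_x=\sum_{\eps\in\{\pm1\}^d}\eps_1\cdots\eps_d\,\omega_{x,(\eps_1e_1,\dots,\eps_de_d)}.
\]
We show by induction that $\sum_x|\mu_x(\one_K)|\le2^d$ for every convex $K\subseteq\R^d$. This is clear for $d=1$. Let $d>1$. By Lemma \ref{flag} we may assume that $K$ has interior points. For $x$ in a hyperplane $H$ orthogonal to $e_d$,
\[
\mu_x(\one_K)=\mu'_x(\one_{K^{e_d}\cap H})-\mu'_x(\one_{K^{-e_d}\cap H}),
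\]
where $\mu'_x$ is the mixed jump in $H$. If $H$ meets the interior of $K$, both sets have closure $\overline K\cap H$, and the two terms cancel by Lemma \ref{flag}. If $H$ misses $\overline K$, both sets are empty. There remain at most two supporting hyperplanes, and on each of them one of the sets is empty. This completes the induction. Applying Proposition \ref{basic}(iii) to the functionals $\sum_{x\in X}\pm\mu_x$, we get
\begin{equation}\label{corners}
\sum_{x\in X}|\mu_x(g)|\le2^dV(g)\qquad(g\in\VK,\ X\subset(0,1)^d\text{ finite}).
\end{equation}

Fix $s_0\in I$ and $0<\delta\le1$ with $[s_0-\delta,s_0+\delta]\subset I$. We claim that $|\Delta_h^d\varphi(s)|/h^d$ is bounded for $s$ near $s_0$ and small $h>0$. Otherwise there are $s_k$ and $h_k>0$ with
\[
|s_k-s_0|+dh_k\le2^{-k}\delta,\qquad|\Delta_{h_k}^d\varphi(s_k)|\ge(4^kh_k)^d.
\]
Put $n_k=\lceil2^{-k}/h_k\rceil$, so that $2^{-k}\le n_kh_k\le2^{1-k}$. Choose disjoint open axis-parallel cubes $Q_k\subset(0,1)^d$. Let $A_{k,i}$ be the set of $x\in Q_k$ for which $x_i$ lies in one of $n_k$ disjoint nondegenerate compact subintervals of the $i$-th side of $Q_k$. The series
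\[
f=s_0+\sum_{k\ge1}\Big((s_k-s_0)\one_{Q_k}+h_k\sum_{i=1}^d\one_{A_{k,i}}\Big)
\]
converges uniformly, $|f-s_0|\le\delta$, and $V(f)\le\sum_k(2^{-k}+d\,2^{1-k})<\infty$. The set $\bigcap_iA_{k,i}$ consists of boxes with $(2n_k)^d$ corners in total. At each corner, $\mu_x(\varphi\circ f)=\pm\Delta_{h_k}^d\varphi(s_k)$. So \eqref{corners} gives $V(\varphi\circ f)\ge2^{kd}$ for all $k$, a contradiction.

Since $\varphi$ also operates in dimension one, the claim for $d=1$ shows that $\varphi$ is continuous. By the claim for $d$, the $d$-th derivatives of the mollifications of $\varphi$ are uniformly bounded near $s_0$. The assertion follows.
\end{proof}

The sufficiency rests on the next lemma. Its proof is a weighted version of the decomposition of an arrangement into concave chains, which is known from the study of $k$-sets; see Dey \cite{Dey}. For a function $\Phi$ on $\{0,1\}^n$, we write $\partial_j\Phi$ for its difference in the $j$-th variable.

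\begin{lem}\label{chains}
Let $K_1,\dots,K_n\subseteq[0,1]^2$ be convex and let $\Phi:\{0,1\}^n\to\mathbb Z$. Suppose that $|\partial_j\Phi|\le\alpha_j$ and $|\partial_i\partial_j\Phi|\le\beta_{ij}=\beta_{ji}$ for $i\ne j$, with integers $\alpha_j,\beta_{ij}$. Put $M=\sum_j\alpha_j+\sum_{i\ne j}\beta_{ij}$. Then there are $C_\nu\in\K$ and signs $\eps_\nu$ such that
\begin{equation}\label{signed}
\Phi(\one_{K_1},\dots,\one_{K_n})=\Phi(0)+\sum_{\nu=1}^{15M}\eps_\nu\one_{C_\nu}.
\end{equation}
\end{lem}

\begin{proof}
The family $\K$ is closed in the compact product space $\{0,1\}^{[0,1]^2}$, and the number of terms in \eqref{signed} is fixed. By compactness it suffices to achieve \eqref{signed} on an arbitrary finite set $P$. We may use convex subsets of $\R^2$, and empty sets are allowed.

Every point of $P\setminus K_j$ can be strictly separated from $\conv(P\cap K_j)$ by a non-vertical line. Without changing $K_j\cap P$, we may therefore assume that
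\[
K_j=\{(x,y)\mid a_j(x)<y<b_j(x)\},
\]
where $a_j$ is the maximum and $b_j$ the minimum of finitely many affine functions on $\R$. Perturb these functions generically. Then the graphs of the $2n$ functions $a_j,b_j$ avoid $P$ and meet in finitely many points. Each of these points is a transversal crossing of exactly two graphs, away from their breakpoints. The abscissae of the crossings differ from each other and from those of $P$.

Let $F=\Phi(\one_{K_1},\dots,\one_{K_n})$. For each of the $2n$ functions $g$, put $c_g(x)=F(x,g(x)-)-F(x,g(x)+)$. Off the graphs and the vertical lines through the crossings,
\begin{equation}\label{jumps}
F(x,y)=\Phi(0)+\sum_gc_g(x)\one_{\{y<g(x)\}},\qquad\sum_gc_g(x)=0.
\end{equation}
We have $|c_g|\le\alpha_j$ for $g\in\{a_j,b_j\}$, and $c_g$ changes only at crossings on the graph of $g$. At a crossing of $g$ and $g'$, the weights $c_g$ and $c_{g'}$ change by opposite amounts. The size of the change is at most $\beta_{ij}$ if the two graphs belong to $K_i$ and $K_j$ with $i\ne j$. It is at most $\alpha_j$ if both belong to $K_j$.

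Consider first the concave functions. Define nonnegative integers
\[
q_j(x)=\alpha_j+\sum_{i:\ b_i(x)>b_j(x)}\beta_{ij},\qquad p_j(x)=q_j(x)+c_{b_j}(x).
\]
Sweep from left to right, keeping $p_j(x)$ positive and $q_j(x)$ negative tokens on the graph of $b_j$. At the start there are at most $3M$ tokens.

Suppose that $b_j$ crosses $b_i$ from below. Then $q_j$ decreases by $\beta_{ij}$, and $q_i$ increases by $\beta_{ij}$. If $c_{b_j}$ changes by $\gamma$, then $p_j$ decreases by $\beta_{ij}-\gamma\ge0$, and $p_i$ increases by the same amount. So it suffices to move tokens from $b_j$ to $b_i$, which has the smaller slope at the crossing.

When $b_j$ crosses some $a_i$, we create or delete positive tokens on $b_j$ as required. Since $b_j-a_i$ is concave, this happens at most twice for each pair $(i,j)$. Thus at most $2M$ tokens are created.

No token ever moves to a larger slope. Hence each token traces the graph of a concave function $g$ over an interval $T$, and the set $\{(x,y)\mid x\in T,\ y<g(x)\}$ is convex. Adding the indicators of these sets with the signs of the tokens, we express $\sum_jc_{b_j}(x)\one_{\{y<b_j(x)\}}$ by at most $5M$ convex sets.

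By reflection, the same argument expresses $\sum_jc_{a_j}(x)\one_{\{y>a_j(x)\}}$ by at most $5M$ convex sets. The strips $T\times\R$ of the same tokens express $\sum_jc_{a_j}(x)$. The difference of these two sums is the remaining part of \eqref{jumps}, so $15M$ sets suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
By Proposition \ref{necessary}, only \eqref{bound} remains to be shown. Extend $\varphi$ from $J$ to $\R$ by its tangents at the endpoints. This preserves $L_1$ and $L_2$. Let $g=c+\sum_{j=1}^n\gamma_j\one_{K_j}$ be simple and put $v=\sum_j|\gamma_j|$. The function $\Phi(z)=\varphi(c+\sum_j\gamma_jz_j)$ satisfies
\[
|\partial_j\Phi|\le L_1|\gamma_j|,\qquad|\partial_i\partial_j\Phi|\le L_2|\gamma_i||\gamma_j|.
\]
Apply Lemma \ref{chains} to $\lfloor N\Phi\rfloor$, divide by $N$, and let $N\to\infty$. The rounding contributes $O(n^2/N)$, so Proposition \ref{basic}(i) gives $V(\varphi\circ g)\le15(L_1v+L_2v^2)$. Now let $g$ converge uniformly to $f$ with $v\to V(f)$, and use Proposition \ref{basic}(i) again.
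\end{proof}

\begin{rem}
Taking $\alpha_j=1$ and $\beta_{ij}=2$ in Lemma \ref{chains}, we see that every Boolean combination of $n$ convex subsets of the square is an algebraic sum of at most $30n^2+1$ convex sets. The order $n^2$ is optimal. Indeed, a grid of $n\times n$ disjoint closed squares in $(0,1)^2$ is a Boolean combination of $2n$ strips, and by \eqref{corners} its indicator has variation at least $n^2$.
\end{rem}

\section{Functions operating in dimension four and above}\label{sec4}

Our goal here is to show that from dimension four on, the class of operating functions is as small as it can be.

\begin{thm}\label{entire}
Let $d\ge4$. A function $\varphi:I\to\R$ operates if and only if it is the restriction of an entire function.
\end{thm}

Taking $\varphi(s)=1/s$ on $I=(1-\eps,1+\eps)$ gives:

\begin{cor}
Let $d\ge4$ and $0<\eps<1$. There is $f\in\VK$ with $\|f-1\|_\infty<\eps$ and $1/f\notin\VK$.
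\end{cor}

\begin{rem}
Theorem \ref{entire} is an analogue of the theorem of Helson, Kahane, Katznelson and Rudin \cite{HKKR} on Fourier--Stieltjes algebras; see also \cite{Var65}. The passage from a function $u$ on a group to the matrix $u(a+b)$, used below, comes from Varopoulos' theory of tensor algebras \cite{Var67}. The geometric part of our proof consists in finding a configuration on which all convex sets behave almost like product sets.
\end{rem}

It suffices to treat $d=4$. We use the following polytopes, obtained by Ziegler as projections of deformed products of polygons.

\begin{thm}[Ziegler {\cite[Theorem 1.1]{Zie}}; see also \cite{SZ}]\label{ziegler}
Let $r\ge2$ and let $m\ge4$ be even. There is a $4$-polytope $P(r,m)$ whose vertices can be indexed by $\{1,\dots,m\}^r$ such that, whenever all coordinates except the $i$-th are fixed, the corresponding $m$ vertices form the vertex set of a two-dimensional face.
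\end{thm}

We call these faces the \emph{polygons} of direction $i$. There are $rm^{r-1}$ polygons in total, and every vertex lies in exactly one polygon of each direction. For a polygon $F$, let $c_F$ be the centroid of its vertices, and choose two vectors $n_F,n'_F$ which span a complement of the plane parallel to $F$. For a vertex $v$ of $F$, choose a vector $e$ parallel to $F$ and independent of $c_F-v$, and put
\[
\omega_{v,F}=\omega_{v,(c_F-v,\,e,\,n_F,\,n'_F)}.
\]
The following observation holds for any projective copy of $P(r,m)$ and any choice of these vectors.

\begin{lem}\label{rect}
For every convex $K\subseteq\R^4$ there are a set $A$ of vertices and a set $B$ of polygons such that, for each polygon $F$,
\[
\omega_{v,F}(\one_K)=\one_A(v)\one_B(F)
\]
holds for all but at most two vertices $v$ of $F$.
\end{lem}

\begin{proof}
By Lemma \ref{flag} we may assume that $K$ is closed. Put
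\[
K_F=(K^{n'_F})^{n_F}\cap\aff F\subseteq K.
\]
Let $A$ be the set of vertices in $K$, and let $B=\{F\mid K_F\ne\emptyset\}$. The value $\omega_{v,F}(\one_K)$ is the limit of $\one_{K_F}$ at $v$ along the flag $(c_F-v,e)$ in the plane $\aff F$. If it equals $1$, then $v\in A$ and $F\in B$.

Conversely, let $F\in B$. If $x\in K_F$ and $y\in K\cap\aff F$, then convexity of $K$ gives $(1-\lambda)y+\lambda x\in K_F$ for $0<\lambda\le1$. Hence $K_F$ contains the relative interior of $K\cap\aff F$.

Let $v\in A\cap F$, and suppose that $A\cap F$ has points strictly on both sides of the line through $v$ and $c_F$. Two such points form a triangle with $v$. As $v$ is a vertex of $F$, the segment from $v$ to $c_F$ starts in the interior of this triangle. So $\omega_{v,F}(\one_K)=1$.

For any other $v\in A\cap F$, the ray from $c_F$ through $v$ lies on the boundary of the convex cone with apex $c_F$ spanned by $A\cap F$. A planar convex cone has at most two boundary rays, and distinct vertices lie on distinct rays.
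\end{proof}

Next we place infinitely many of these polytopes along the boundary of a single convex set.

\begin{lem}\label{assembly}
Given a sequence of polytopes $P(r_k,m_k)$, there are projective copies $P_k$ of them in a convex set $K_0\subset(0,1)^4$, and an open half-space $H_\sigma$ for each vertex or polygon $\sigma$ of each $P_k$, such that the sets $U_\sigma=K_0\cap H_\sigma$ have the following properties.\\
(i) The sets $U_v$, for all vertices $v$ of all $P_k$, are pairwise disjoint. So are the sets $U_F$, for all polygons $F$.\\
(ii) For a suitable choice of the vectors $n_F$, we have $\omega_{v,F}(\one_{U_v\cap U_F})=1$ whenever $v\in F$.
\end{lem}

\begin{proof}
We first treat a single polytope $P$. Take a point $z$ beyond one facet and beneath all the others. Each vertex or polygon $\sigma$ lies in at least two facets. A suitable positive combination of their inequalities gives an affine function $\ell_\sigma$ which vanishes on $\sigma$, is negative on $P\setminus\sigma$, and is negative at $z$.

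Choose coordinates $(x,y)\in\R^3\times\R$ with $z=0$ and $y>0$ on $P$. Apply the projective map $(x,y)\mapsto(x/y,-1/y)$, and divide each $\ell_\sigma$ by $y$ and by $-\ell_\sigma(0)$. In the new coordinates,
\[
\ell_\sigma(x,y)=y-\lambda_\sigma(x)
\]
with $\lambda_\sigma$ affine. All further maps will be affine.

For distinct polygons $F,F'$, the sum $\ell_F+\ell_{F'}$ is nonpositive on $P$ and negative at every centroid $c_{F''}$. For distinct vertices $v,v'$, the sum $\ell_v+\ell_{v'}$ is negative on $P$. Let $Q$ be the convex hull of $P$ and of small balls around the centroids, and add a small positive constant to each $\ell_v$. Then $\ell_v(v)>0$, and
\begin{equation}\label{disjoint}
\ell_\sigma+\ell_{\sigma'}\le0
\end{equation}
holds on $Q$ for any two distinct vertices and for any two distinct polygons.

Now apply $(x,y)\mapsto(\eps x,1+\eps^2y)$ and multiply each $\ell_\sigma$ by $\eps^2$. As $\eps\to0$, the set $Q$ shrinks to the point $(0,1)$, and $\ell_\sigma\to y-1$ uniformly on bounded sets.

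Fix unit vectors $p_k\in\R^4$ with $\delta_k=\inf_{l\ne k}(1-\langle p_k,p_l\rangle)>0$. By the above and a rotation, we can arrange that the set $Q_k$ belonging to $P_k$ lies within distance $\delta_k/4$ of $p_k$, and that
\[
|\ell_\sigma(\xi)-\langle p_k,\xi\rangle+1|\le\delta_k/4\qquad(|\xi|\le2)
\]
for all $\sigma$ belonging to $P_k$. On $Q_l$ we then have $\ell_\sigma\le\delta_l/2$ if $k=l$, and
\[
\ell_\sigma\le\langle p_k,p_l\rangle-1+\delta_k/4+\delta_l/4\le-\delta_l/2\qquad\text{if }k\ne l.
\]
Thus \eqref{disjoint} holds on every $Q_l$, even if $\sigma$ or $\sigma'$ belongs to another polytope. So it holds on $K_0=\conv\bigcup_lQ_l$. With $H_\sigma=\{\ell_\sigma>0\}$, this proves (i).

Choose $n_F$ such that $\ell_F$ increases along it. Then $\omega_{v,F}(\one_{H_F})=1$. Also $\omega_{v,F}(\one_{H_v})=1$, because $v\in H_v$. Finally, $c_F$ is interior to $K_0$, and hence so is $v+t(c_F-v)$ for $0<t\le1$. Thus $\omega_{v,F}(\one_{K_0})=1$, and (ii) follows. A similarity moves the configuration into $(0,1)^4$.
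\end{proof}

Let $G=(\mathbb Z/2\mathbb Z)^N$ with $N\ge1$. For $u:G\to\R$ we write $\E u$ for the mean of $u$, $\hat u(\chi)=\E(u\chi)$ for its Fourier coefficients, and $\|u\|_A=\sum_\chi|\hat u(\chi)|$. We index the directions of $P(|G|,m)$ by $G$, and denote the direction of a polygon $F$ by $b(F)$. The symbol $\E_{v,F}$ denotes the average over all pairs with $v\in F$.

\begin{lem}\label{labels}
Let $w:G\to\R$ satisfy $|\hat w|\le\theta$, where $\theta>0$. For all sufficiently large even $m$, the vertices $v$ of $P(|G|,m)$ can be given labels $a(v)\in G$ such that
\[
\big|\E_{v,F}\,w(a(v)+b(F))\,\one_A(v)\one_B(F)\big|\le2\theta
\]
for all sets $A$ of vertices and $B$ of polygons.
\end{lem}

\begin{proof}
Put $r=|G|$ and choose the labels independently and uniformly. Fix $B$. Let $\beta_v(b)=1$ if the polygon of direction $b$ through $v$ belongs to $B$, and $\beta_v(b)=0$ otherwise. For every $A$, the left-hand side is at most the average over $v$ of
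\[
Z_v=\Big|\frac1r\sum_{b\in G}w(a(v)+b)\beta_v(b)\Big|.
\]
These $m^r$ random variables are independent and bounded by $\|w\|_\infty$. By Parseval's identity, the second moment of $Z_v$ is $\sum_\chi\hat w(\chi)^2\hat\beta_v(\chi)^2\le\theta^2$, so its mean is at most $\theta$. By Hoeffding's inequality, the average of the $Z_v$ exceeds $2\theta$ with probability at most $\exp(-cm^r)$, where $c>0$ depends only on $w$ and $\theta$. There are only $2^{rm^{r-1}}$ sets $B$, so a union bound finishes the proof.
\end{proof}

The three lemmas combine into a transference principle.

\begin{prop}\label{transfer}
Let $G_k$ be a sequence of groups as above, and let $u_k,w_k:G_k\to\R$ satisfy
\[
\|u_k\|_A\le R,\qquad\|u_k\|_\infty\to0,\qquad\E w_k=0,\qquad|\hat w_k|\le\theta_k,
\]
with $R,\theta_k>0$. Then there is $f\in\VK$ on $[0,1]^4$, with values in $\{0\}\cup\bigcup_ku_k(G_k)$, such that
\[
|\E(w_k\cdot\psi\circ u_k)|\le3\theta_k\,V(\psi\circ f)
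\]
for all $k$ and every function $\psi$ with $\psi\circ f\in\VK$.
\end{prop}

\begin{proof}
Apply Lemma \ref{labels} to $w_k$ with some $m_k\ge2\|w_k\|_\infty/\theta_k$, and arrange the labelled polytopes as in Lemma \ref{assembly}. Put
\[
f=u_k(a(v)+b(F))\quad\text{on }U_v\cap U_F
\]
whenever $v$ is a vertex and $F$ a polygon of the same $P_k$, and $f=0$ elsewhere. These sets are disjoint, so $f$ is well defined. Let $f_N$ be defined in the same way using only $k\le N$. Then $f_N\to f$ uniformly.

Since $u_k(a+b)=\sum_\chi\hat u_k(\chi)\chi(a)\chi(b)$, there is a random pair of functions $\xi_k,\eta_k:G_k\to\{0,\pm1\}$ such that $u_k(a+b)/R$ is the expectation of $\xi_k(a)\eta_k(b)$. We multiply both functions by a common independent random sign, so that they have expectation zero, and we take the pairs for different $k$ independent. Then $f_N/R$ is the expectation of $gg'$, where
\[
g=\sum_{k\le N}\sum_{v\in P_k}\xi_k(a(v))\one_{U_v},\qquad g'=\sum_{k\le N}\sum_{F\subset P_k}\eta_k(b(F))\one_{U_F}.
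\]
Removing any collection of the sets $U_\sigma$ from $K_0$ leaves a convex set. By disjointness, each of $g$ and $g'$ is therefore a difference of two indicators of convex sets. Hence $V(gg')\le4$. The expectation is a finite convex combination, so $V(f_N)\le4R$. Proposition \ref{basic}(i) gives $f\in\VK$.

Now consider the functional
\[
\Lambda_k=\E_{v,F}\,w_k(a(v)+b(F))\,\omega_{v,F},
\]
with the average taken in $P_k$. By Lemmas \ref{rect} and \ref{labels}, every convex $K$ satisfies
\[
|\Lambda_k(\one_K)|\le2\theta_k+2\|w_k\|_\infty/m_k\le3\theta_k.
\]
As $F$ runs through the polygons containing a fixed $v$, the element $a(v)+b(F)$ runs once through $G_k$. Thus $\Lambda_k(1)=\E w_k=0$. Moreover, $\psi\circ f$ is constant on $U_v\cap U_F$, so Lemma \ref{assembly}(ii) gives $\omega_{v,F}(\psi\circ f)=\psi(u_k(a(v)+b(F)))$. Hence $\Lambda_k(\psi\circ f)=\E(w_k\cdot\psi\circ u_k)$, and Proposition \ref{basic}(iii) applies.
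\end{proof}

\begin{proof}[Proof of Theorem \ref{entire}]
An entire function which is real on $I$ has real Taylor coefficients at $0$. It operates because its power series converges in the Banach algebra $\VK$.

For the converse we use the standard bent functions. Let $q=2^l\ge2$, and let $B_q$ be the function on $(\mathbb Z/2\mathbb Z)^{2l}$ with values in $\{0,1\}\subset\R$ given by $x_1x_2+\dots+x_{2l-1}x_{2l}\bmod2$. All $q^2$ Fourier coefficients of $1-2B_q$ have modulus $1/q$, and its mean is $1/q$. So $\|B_q\|_A\le q$, and $p=\E B_q$ satisfies $p(1-p)=(1-q^{-2})/4\ge3/16$. The function $W_q=(B_q-p)/(p(1-p))$ therefore satisfies
\[
\E W_q=0,\qquad|\hat W_q|\le3/q,\qquad\E(W_q\cdot\psi\circ B_q)=\psi(1)-\psi(0)
\]
for every $\psi$.

Suppose that $\varphi$ operates in dimension four. Fix $s_0\in I$ and $R\ge1$. We claim that there are $M$ and $\eta>0$ such that
\begin{equation}\label{diff}
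|\Delta_h^n\varphi(s)|\le M(nh/R)^n\qquad\text{whenever }n\ge1,\ h>0,\ |s-s_0|+nh\le\eta.
\end{equation}
Choose $0<\delta\le1$ with $[s_0-\delta,s_0+\delta]\subset I$. If the claim fails, there are $s_k,h_k,n_k$ with
\begin{equation}\label{contra}
|s_k-s_0|+n_kh_k\le\delta/k,\qquad|\Delta_{h_k}^{n_k}\varphi(s_k)|>k\,(n_kh_k/R)^{n_k}.
\end{equation}
Let $q_k$ be the power of two with $3R\le n_kh_kq_k<6R$. On the product $G_k$ of $n_k$ copies of the domain of $B_{q_k}$, define
\[
u_k=s_k-s_0+h_k\sum_{i=1}^{n_k}B_{q_k}(x^{(i)}),\qquad w_k=\prod_{i=1}^{n_k}W_{q_k}(x^{(i)}).
\]
Then $\|u_k\|_\infty\le\delta/k$ and $\|u_k\|_A\le1+6R$. Also $\E w_k=0$ and $|\hat w_k|\le(3/q_k)^{n_k}\le(n_kh_k/R)^{n_k}$. Averaging over one factor at a time gives
\[
\E\big(w_k\cdot\varphi(s_0+u_k)\big)=\Delta_{h_k}^{n_k}\varphi(s_k).
\]
Let $f$ be given by Proposition \ref{transfer}. Since $|f|\le\delta$, the function $\varphi(s_0+f)$ belongs to $\VK$, and
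\[
|\Delta_{h_k}^{n_k}\varphi(s_k)|\le3V(\varphi(s_0+f))\,(n_kh_k/R)^{n_k}.
\]
This contradicts \eqref{contra} for large $k$ and proves \eqref{diff}.

By \eqref{diff} with $n=1$, the function $\varphi$ is continuous near $s_0$. On $|s-s_0|<\eta/2$, all sufficiently fine mollifications of $\varphi$ inherit the bound \eqref{diff} for small $h$. Their $n$-th derivatives are therefore bounded by $M(n/R)^n\le M\,n!\,(e/R)^n$. By the Arzel\`a--Ascoli theorem, $\varphi$ is smooth there and obeys the same bounds. So $\varphi$ is analytic near $s_0$, and its Taylor series at $s_0$ has radius of convergence at least $R/e$. Since $R$ and $s_0$ were arbitrary and $I$ is connected, $\varphi$ is the restriction of an entire function.
\end{proof}

\section{Algebraic structure of $\VK$}\label{sec5}

We end with the consequences for the ideals of $\VK$.

\subsection{Maximal ideals}

For an ultrafilter $\U$ on the set $[0,1]^d$, put $M_\U=\{f\in\VK\mid\lim_\U f=0\}$. This is the kernel of a homomorphism onto $\R$, and hence a maximal ideal.

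\begin{thm}
We have $M_\U=M_{\U'}$ if and only if $\U$ and $\U'$ contain the same convex sets. For $d\le2$, every maximal ideal of $\VK$ has the form $M_\U$. For $d\ge4$, there are maximal ideals which do not.
\end{thm}

\begin{proof}
If $\U$ and $\U'$ contain the same convex sets, their limits agree on simple functions, and hence on $\VI$. If a convex set $K$ lies in $\U$ but not in $\U'$, then $1-\one_K\in M_\U\setminus M_{\U'}$.

Let $d\le2$ and let $M$ be a maximal ideal. The sets $\{|f|<\eps\}$, with $f\in M$ and $\eps>0$, have the finite intersection property. Otherwise $M$ would contain a function $f_1^2+\dots+f_n^2$ which is bounded away from zero, and thus invertible by Corollary \ref{wiener}. An ultrafilter $\U$ containing these sets satisfies $M\subseteq M_\U$, so $M=M_\U$.

Let $d\ge4$. By Theorem \ref{entire}, the function $1/(1+s^2)$ does not operate. So there is $f\in\VK$ such that $1+f^2$ is not invertible and hence lies in a maximal ideal. It lies in no $M_\U$, because $\lim_\U(1+f^2)\ge1$.
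\end{proof}

The description by half-lines suggested in \cite{APST} fails already in the plane, even if point evaluations are added.

\begin{ex}
Let $d\ge2$ and $x\in(0,1)^d$. By Lemma \ref{flag}, the kernel of $\omega_{x,E}$ is a maximal ideal of $\VK$ which contains $\one_H$ for every hyperplane section $H$ of the cube. On the other hand, every point and every half-line lies in some hyperplane, and there $\one_H$ has value, respectively limit, equal to $1$. So this ideal is given neither by a point nor by a half-line.
\end{ex}

\subsection{Dimension three}

For $d=3$, every entire function operates. By Proposition \ref{necessary}, every operating function has a locally Lipschitz second derivative, so the class is strictly smaller than in the plane. We have not been able to decide whether it contains $1/s$. The construction of Section \ref{sec4} is not available, since it needs many large polygons through every vertex, while the vertex--face incidence graph of a $3$-polytope is planar.

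\end{document}
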